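\documentclass[10pt,a4paper,leqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Lr}{\Lambda_{\mathrm{reg}}}
\newcommand{\Ls}{\Lambda_{\mathrm{str}}}
\newcommand{\Lp}{\Lambda_{\mathrm{pw}}}
\newlist{conditions}{enumerate}{1}
\setlist[conditions]{label=\normalfont(\alph*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Limits of regular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

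\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a compact semialgebraic set of positive dimension, for instance a circle. Consider a continuous family of maps from $X$ into a real algebraic variety $W$, parametrized by a cube. The members that can be approximated by regular maps correspond to a closed set $A$ of parameters, and those that can be approximated by piecewise-regular maps to a closed set $B\supseteq A$. We prove that there are no other restrictions. There is one nonsingular variety $W$, diffeomorphic to a Euclidean space, for which every such pair $(A,B)$ arises from a Nash family. For data with computable coefficients, we determine exactly which sets $A$ occur. It follows that approximability by regular or piecewise-regular maps is undecidable, and indeed $\Pi^0_2$-complete, for a fixed source and a fixed target.
\end{abstract}

\section{Introduction}

Real algebraic varieties are understood to be affine, in the sense of \cite{BCR}, and they carry the Euclidean topology unless the Zariski topology is named. Throughout, $X$ is a compact semialgebraic subset of positive dimension in a Euclidean space $V$, and $I=[0,1]$. Approximation of maps defined on $X$ means uniform approximation.

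A basic problem of real algebraic geometry asks which continuous maps from $X$ into a variety $W$ can be approximated by regular maps. Kucharz \cite{K18} proposed to study it alongside its counterparts for two larger classes of maps, which we recall.

\begin{definition}
A map from a subset of $V$ into an algebraic set $W$ is \emph{regular} if its components are quotients of polynomials whose denominators have no zero on that subset. A continuous map $f\colon X\to W$ is \emph{stratified-regular} if $V$ has a finite partition into Zariski locally closed sets $S$, called strata, such that $f$ is regular on each set $X\cap S$. It is \emph{piecewise-regular} if, for some such partition, it is regular on each connected component of each set $X\cap S$.
\end{definition}

We examine the closures of these three classes by intersecting them with finite-dimensional families of maps.

\begin{definition}
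A \emph{family} is a continuous semialgebraic map $F\colon I^m\times X\to W$. It is a \emph{Nash family} if it extends to a Nash map on $\R^m\times V$. Its members are the maps $F_a=F(a,-)$. The \emph{approximation loci}
\[
\Lr(F)\subseteq\Ls(F)\subseteq\Lp(F)
\]
consist of those $a\in I^m$ for which $F_a$ can be approximated by regular, stratified-regular and piecewise-regular maps, respectively.
\end{definition}

These loci are closed. In the standard cases where the approximation problem has been solved, they are very simple.

\begin{example}
If $W$ is a sphere or a Grassmannian \cite{K18}, or any uniformly rational variety \cite{BiK}, then $\Lp(F)=I^m$. Suppose next that $X$ is a nonsingular variety, and that $W$ is a homogeneous space of a linear algebraic group \cite{BK22} or a nonsingular retract rational variety \cite{Ba1,Ba2}. Then a map is a limit of regular maps exactly when it is homotopic to a regular map, so $\Lr(F)$ is empty or equal to $I^m$. For related results see \cite{K24} and, when $X$ is a curve, \cite{BK99,BW,Wu}. At the other extreme, let $X$ be the unit circle and $W$ a curve of positive genus. Then all three loci equal the semialgebraic set of those $a$ for which $F_a$ is constant.
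\end{example}

Our main result says that for general targets every conceivable behavior occurs.

\begin{theorem}\label{main}
For each positive integer $m$ there is a nonsingular real algebraic variety $W$, Nash diffeomorphic to a Euclidean space, with the following property. For any closed sets $A\subseteq B\subseteq I^m$ there is a Nash family $F\colon I^m\times X\to W$ such that
\[
\Lr(F)=\Ls(F)=A\quad\text{and}\quad\Lp(F)=B.
\]
\end{theorem}

The variety $W$ depends only on $X$ and $m$. It admits a regular map onto some $\R^N$ that is a diffeomorphism. Thus all maps into $W$ are null homotopic, and only the algebraic structure distinguishes $W$ from the target in the Weierstrass theorem. One may use a compact nonsingular target instead, see Remark~\ref{compact}.

In Theorem~\ref{main}, the sets $A$ and $B$ are encoded in two real coefficients of $F$. For explicitly given data there is an exact answer as well. A real number is \emph{computable} if an algorithm approximates it to any prescribed accuracy. A semialgebraic set or map \emph{has computable coefficients} if it can be defined by polynomials with such coefficients. We call $A\subseteq I^m$ a \emph{computable limit set} if there is a computable sequence in $\Q^m$ whose subsequential limits lying in $I^m$ are precisely the points of $A$.

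\begin{theorem}\label{effective}
Assume that $X$ has computable coefficients. For a set $A\subseteq I^m$, the following conditions are equivalent:
\begin{conditions}
\item $A=\Lr(F)$ for some algebraic set $W$ and some family $F\colon I^m\times X\to W$, both with computable coefficients.
\item $A$ is a computable limit set.
\end{conditions}
\end{theorem}

This is an analogue, for approximation, of the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Da}. That theorem says that every listable (that is, recursively enumerable) subset of $\Z^k$ is a projection of the set of integer zeros of a polynomial with integer coefficients. Approximation reaches one level higher. Recall that a set of integers is of class $\Pi^0_2$ if it can be defined by a formula $\forall i\,\exists j\,R(n,i,j)$ with $R$ decidable.

\begin{theorem}\label{undec}
Assume that $X$ has computable coefficients, and let $T$ be a set of positive integers of class $\Pi^0_2$. Then there are a nonsingular variety $W$ and a Nash family $F\colon I\times X\to W$, with computable coefficients, such that for every positive integer $n$ the following conditions are equivalent:
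\begin{conditions}
\item $n\in T$.
\item $F_{1/n}$ can be approximated by regular maps.
\item $F_{1/n}$ can be approximated by piecewise-regular maps.
\end{conditions}
\end{theorem}

Take for $X$ the unit circle and for $T$ a $\Pi^0_2$-complete set. We obtain an explicit sequence of loops in one variety such that no algorithm lists the approximable ones, and no algorithm lists the others. For general targets, therefore, neither approximability nor its failure can always be witnessed by a finite, mechanically verifiable certificate.

The proofs draw on two earlier ideas. The first is Denef's encoding of integers by multiples of a point on a twisted elliptic curve over $\R(t)$ \cite{De}, extended to other function fields by Moret-Bailly \cite{MB}. It applies to sections of a fibration, whereas a map from the circle may involve an arbitrary rational change of the variable $t$. This difficulty is familiar from the geometric form of Hilbert's tenth problem, cf.~\cite{Ty}. The second idea is that very general elliptic surfaces contain few rational curves. Ulmer \cite{U} proved this for very general elliptic surfaces over $\PP^1$ with a section and $p_g\geq2$, and Garcia-Fritz and Pasten \cite{GP} applied surfaces with few rational curves to definability. We need a version with a section of infinite order and with curves of any bounded genus. For another geometric use of Hilbert's tenth problem, see \cite{Po}. Our link with approximation is the intermediate value theorem. Every map close to $F_a$ must cross a certain divisor, and a piecewise-regular map can cross it only at a solution of a Diophantine equation.

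Two limitations should be stated. Our varieties $W$ dominate a K3 surface, so the results leave open the approximation problem for unirational or rationally connected targets and sources of higher dimension. Also, the equations of $W$ involve finitely many computable transcendental numbers. We do not know whether these can be avoided when $X$ is the circle.

Sections~\ref{s2} and~\ref{s3} supply the facts on elliptic surfaces. The variety $W$ is constructed in Section~\ref{s4}, and the three theorems are deduced in Section~\ref{s5}.

\section{Curves on a Kummer surface}\label{s2}

In this section $p\in\Q[t]$ is a cubic polynomial with distinct roots, and $E$ is the smooth projective complex curve given by $\zeta^2=p(t)$. By \emph{branch values} of a nonconstant rational function on a smooth projective complex curve we mean its finite critical values. Our aim is Proposition~\ref{rigid}.

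The first lemma is a form of the classical fact that curves of genus $\gamma$ on a K3 surface depend on at most $\gamma$ parameters, cf.~\cite[Chapter~13]{Hu}.

\begin{lemma}\label{kummer}
Let $D$ be a smooth projective complex curve of genus $\gamma$. Assume that $\C(D)=\C(t,v,y)$, where $t$ is nonconstant and $p(t)y^2=p(v)$. Then the branch values of $t$ generate a field of transcendence degree at most $\gamma$ over $\Q$.
\end{lemma}

\begin{proof}
Let $S$ be the Kummer surface obtained by resolving $(E\times E)/\pm1$, where $-1$ changes the sign of $\zeta$. It is defined over $\overline\Q$ and has a nowhere vanishing holomorphic $2$-form $\varpi$. The surface $\{p(t)y^2=p(v),\ p(t)\neq0\}$ is an open subset of $S$, with $y=\zeta_2/\zeta_1$, and $t$ extends to a morphism $S\to\PP^1$. We obtain a morphism $D\to S$ that is birational onto its image.

Choose a finitely generated extension of $\overline\Q$ over which this morphism and its branch values are defined. It is the function field of a smooth variety $U$ over $\overline\Q$. After shrinking $U$, we get a smooth projective family $\mathcal D\to U$ of connected curves of genus $\gamma$, a morphism $\nu\colon\mathcal D\to S$, and regular functions $\beta_i$ on $U$ with the following properties. For every $b\in U(\C)$, the restriction $\nu_b$ to the fiber is birational onto its image, and $t\circ\nu_b$ is nonconstant with branch values $\beta_i(b)$. The transcendence degree in question is the generic rank of $\beta=(\beta_i)$.

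Lift a tangent vector to $U(\C)$ at $b$ locally along $\mathcal D_b$, contract it with $\nu^*\varpi$, and restrict the result to $\mathcal D_b$. This gives a holomorphic $1$-form on $\mathcal D_b$ independent of the lift. We have thus defined a holomorphic map from the tangent bundle of $U(\C)$ to a vector bundle of rank $\gamma$. Over a dense open set, its kernel is a subbundle of corank at most $\gamma$.

Let $\Gamma$ be a small integral curve of a nonvanishing local section of this kernel. Then $\nu^*\varpi$ vanishes on the surface $\mathcal D|_\Gamma$, so $\nu$ has rank at most $1$ there. By the constant rank theorem, the irreducible curves $\nu(\mathcal D_b)$ for nearby $b\in\Gamma$ have an open piece in common. Hence they coincide. Each $\mathcal D_b$ is the normalization of this curve, so the set of branch values is independent of $b\in\Gamma$. Thus $d\beta$ vanishes on the kernel, and the generic rank of $\beta$ is at most $\gamma$.
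\end{proof}

\begin{notation}\label{h}
Given an integer $g\geq0$, put $d=4g+6$ and
\[
h(u)=\frac{u^2(1+a_1u+\dots+a_{d-2}u^{d-2})}{b_0+b_1u+\dots+b_du^d}.
\]
Here the $2d-1$ coefficients $a_i,b_j$ are computable real numbers, algebraically independent over $\Q$, and the denominator is positive on $\R$. By the Lindemann--Weierstrass theorem, suitable nonzero rational multiples of $\exp\sqrt2,\exp\sqrt3,\exp\sqrt5,\dots$ will do: choose them so that the denominator is close to $1+u^d$. The degree of $h$ is $d$.
\end{notation}

\begin{lemma}\label{branch}
Among the branch values of $h$ there are $2d-4$ that are algebraically independent over $\Q$.
\end{lemma}

\begin{proof}
Let $k\subseteq\C$ be the algebraic closure of the field generated by the branch values. A finite covering of $\PP^1$ branched only over points of $\PP^1(k)$ can be defined over $k$, cf.~\cite[Section~6.3]{Se}. Hence $h$ is a M\"obius transformation followed by an element of $k(u)$. The coefficients of $h$ therefore lie in a field of transcendence degree at most $3$ over $k$. It follows that $k$ has transcendence degree at least $2d-4$ over $\Q$.
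\end{proof}

\begin{proposition}\label{rigid}
Let $K$ be the function field of a smooth projective complex curve of genus $g$. Let $u\in K$ be nonconstant, and set $t=h(u)$. If $v,y\in K$ satisfy $p(t)y^2=p(v)$, then $v,y\in\C(t)$.
\end{proposition}

\begin{proof}
Let $C\to D\to\PP^1$ be the morphisms of smooth projective curves corresponding to the fields $K\supseteq\C(t,v,y)\supseteq\C(t)$. The genus of $D$ is at most $g$. By Lemmas~\ref{kummer} and~\ref{branch}, at least $2d-4-g$ branch values $\tau$ of $h$ are not branch values of $D\to\PP^1$.

Put $n=[K:\C(u)]$. The morphism $C\to\PP^1$ has degree $nd$, and its fiber over such a value $\tau$ has at most $n(d-1)$ points. Since $D\to\PP^1$ is unramified over $\tau$, this fiber contributes at least $n$ to the ramification of $C\to D$.

Suppose that $D\to\PP^1$ has degree at least $2$. Then $C\to D$ has degree at most $nd/2$, and the Riemann--Hurwitz formula gives
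\[
2g-2\geq-nd+n(2d-4-g)=n(3g+2),
\]
which is impossible. Hence $\C(t,v,y)=\C(t)$.
\end{proof}

\section{Multiples of a section}\label{s3}

We now make some choices that depend on $X$. Fix a semialgebraic arc $J\subseteq X$, homeomorphic to $I$, whose Zariski closure is an irreducible curve. Let $K$ be the function field of the complexification of this curve, and let $g$ be its genus. Fix $h$ as in Notation~\ref{h}.

\begin{lemma}\label{choice}
There is an odd prime $c$ such that, for $p(t)=t^3+t^2+ct$, the curve $E$ has no complex multiplication and the equation $\zeta^2=p(t)$ has only constant solutions in $K$.
\end{lemma}

\begin{proof}
The $j$-invariant of $E$ is $256(3c-1)^3/(c^2(4c-1))$, and $c$ divides its reduced denominator. Hence $E$ has no complex multiplication. By the modular equation, isogenous curves with rational $j$-invariants have the same primes in the denominators of these invariants. For both facts see \cite[Section~II.6]{Si}. So the curves under consideration fall into infinitely many isogeny classes. Only finitely many of these classes occur as quotients of the Jacobian associated with $K$, and any other class will do.
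\end{proof}

From now on $p$ is as in Lemma~\ref{choice}. Since $p'>0$ on $\R$, the map $p\colon\R\to\R$ is a Nash diffeomorphism. The function
\[
q(u)=p(h(u))/u^2
\]
is regular on $\R$, and $q(0)=c/b_0>0$.

Take $O=(0,0)$ as the origin of $E$. Negation is $(t,\zeta)\mapsto(t,-\zeta)$, so multiplication by $n\in\Z$ has the form
\[
(t,\zeta)\mapsto(V_n(t),Y_n(t)\zeta),\quad\text{where }V_n,Y_n\in\Q(t)\text{ and }V_0=Y_0=0.
\]
As $\zeta$ is a local parameter at $O$, we have $Y_n(0)=n$. Setting $y_n(u)=Y_n(h(u))$, we get
\begin{equation}\label{sections}
y_n(0)=n,\qquad q(u)\,(u\,y_n(u))^2=p\bigl(V_n(h(u))\bigr).
\end{equation}

\begin{lemma}\label{integer}
Let $J'\subseteq J$ be an open subarc with an endpoint $x_0$. Let $u,v,z$ be regular functions on $J'$ that tend to $0$ at $x_0$ and satisfy $q(u)z^2=p(v)$. Regard them as elements of $K$.
\begin{conditions}
\item If $u$ is constant, then $z=0$.
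\item If $u$ is nonconstant, then $z=u\,y_n(u)$ for a unique integer $n$, and $z/u$ tends to $n$ at $x_0$.
\end{conditions}
\end{lemma}

\begin{proof}
In case (a) we have $u=0$, so $(v,\sqrt{q(0)}\,z)$ is a point of $E$ over $K$. It is constant by Lemma~\ref{choice}, and hence $z=0$.

In case (b), set $t=h(u)$. By Proposition~\ref{rigid}, $v=R(t)$ and $z/u=Y(t)$ for some $R,Y\in\C(t)$. The formula $(t,\zeta)\mapsto(R(t),Y(t)\zeta)$ defines a morphism $E\to E$. Both $t$ and $v$ tend to $0$ at $x_0$, so $R(0)=0$ and the morphism fixes $O$. It is therefore multiplication by an integer $n$, which means that $Y=Y_n$. The remaining assertions follow from $y_n(0)=n$.
\end{proof}

We also need the behavior of $y_n$ for large $n$. Let $Z(\theta)$ be the coordinate $\zeta$ composed with the exponential map $\C\to E$, normalized by $Z'(0)=1$. This meromorphic function is real on $\R$ and has a real period $\Omega>0$. On a small disc about $0$, define holomorphic functions
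\[
\kappa(u)=\sqrt{q(u)},\qquad\theta(u)=Z^{-1}(u\kappa(u)),
\]
with $\kappa(0)>0$ and $\theta(0)=0$. They are real for real $u$. The exponential map sends $\theta(u)$ to $(h(u),u\kappa(u))$. Hence, on this disc,
\begin{equation}\label{unif}
u\,y_n(u)=Z(n\theta(u))/\kappa(u)\quad\text{for all }n\in\Z.
\end{equation}
Put $\omega(s)=Z(\kappa(0)s)/\kappa(0)$. Fix an open disc $\Delta$ about $0$ such that $\omega$ is holomorphic and injective near its closure. Then $\chi(s)=\omega(s)/s$ is holomorphic and has no zero on the closure of $\Delta$. Fix also a rational number $\delta>0$ with $[-3\delta,\delta]\subseteq\omega(\Delta\cap\R)$.

\begin{lemma}\label{limit}
As $M\to\infty$, the functions $y_M(s/M)/M$ converge to $\chi(s)$ uniformly on $\Delta$.
\end{lemma}

\begin{proof}
The functions $M\theta(s/M)$ converge to $\kappa(0)s$ uniformly on bounded sets. By \eqref{unif}, $(s/M)y_M(s/M)$ converges to $\omega(s)$ uniformly near the closure of $\Delta$. It remains to divide by $s$ and apply the maximum principle.
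\end{proof}

\section{Maps into a Nash graph}\label{s4}

All three theorems of the introduction rest on the following result.

\begin{proposition}\label{key}
Let $A\subseteq B\subseteq I^m$ be computable limit sets. Then there are a nonsingular algebraic set $W$, a regular diffeomorphism $\pi\colon W\to\R^N$, and a Nash map $\R^m\times V\to W$, all with computable coefficients, such that the resulting family $F\colon I^m\times X\to W$ satisfies
\[
\Lr(F)=\Ls(F)=A\quad\text{and}\quad\Lp(F)=B.
\]
\end{proposition}

\subsection{The variety and the family}

Let $(a^{(i)})_{i\geq1}$ be a computable sequence defining $A$, and let $d_i$ be the least common denominator of the coordinates of $a^{(i)}$. The set $\Sigma_A\subseteq\Z\times\Z^m$ of all pairs $(id_i,id_ia^{(i)})$ is listable. A point $a\in I^m$ belongs to $A$ if and only if
\begin{equation}\label{sigma}
(0,a)\text{ lies in the closure of }\{(1/\ell,b/\ell):(\ell,b)\in\Sigma_A\}.
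\end{equation}
Define $\Sigma_B$ in the same way, and enlarge it so that it contains $\Sigma_A$. The analogue of \eqref{sigma} still characterizes $B$.

By the Davis--Putnam--Robinson--Matiyasevich theorem, $\Sigma_A$ and $\Sigma_B$ are the projections of the sets of integer zeros of polynomials $G_A(\ell,b,n')$ and $G_B(\ell,b,n'')$ with integer coefficients. Introduce one more variable $n_1$, write $n=(n_1,n',n'')\in\Z^k$, and set
\[
G_+=G_B^2+n_1^2,\qquad G_-=G_B^2+(G_A-n_1)^2.
\]
These polynomials have the following properties.
\begin{enumerate}[label=(\roman*)]
\item A pair $(\ell,b)$ belongs to $\Sigma_A$ if and only if $G_+(\ell,b,n)=G_-(\ell,b,n)=0$ for some $n\in\Z^k$.
\item If $(\ell,b,n)$ is an integer zero of $G_+$, then $(\ell,b)\in\Sigma_B$.
\item If $(\ell,b)\in\Sigma_B$, then there are $n^+,n^-\in\Z^k$ with $G_\pm(\ell,b,n^\pm)=0$ that differ at most in the first coordinate. Moreover, $n_1^+=0$.
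\end{enumerate}

Put $N=m+k+5$, and write the points of $\R^N$ as
\[
\xi=(\sigma,\rho,\mu,\eta,\alpha,\lambda,w),\qquad\alpha\in\R^m,\ \lambda\in\R^k.
\]
Let $e$ be the larger of the degrees of $G_+$ and $G_-$. Define polynomials in $\xi$ by
\begin{gather*}
r=\rho(1-\sigma^2),\qquad\varepsilon=\mu\eta,\qquad u=r\varepsilon,\\
H_\pm=\varepsilon^eG_\pm\Bigl(\frac{\mu}{\varepsilon},\frac{\mu\alpha}{\varepsilon},\frac{\lambda}{\varepsilon}\Bigr),\qquad H=(1+\sigma)H_++(1-\sigma)H_-.
\end{gather*}
Each $H_\pm$ is a form of positive degree in $(\varepsilon,\mu,\mu\alpha,\lambda)$. So $H$ vanishes wherever $\mu=0$ and $\lambda=0$. Let $z_1,\dots,z_{N-2}$ be the polynomials
\begin{equation}\label{z}
r,\quad r\mu,\quad r\mu\alpha_1,\dots,r\mu\alpha_m,\quad r\lambda_1,\dots,r\lambda_k,\quad r(\varepsilon H+rw).
\end{equation}
Our variety is
\[
W=\{(\xi,v)\in\R^N\times\R^{N-2}:p(v_j)=q(u(\xi))\,z_j(\xi)^2\text{ for all }j\}.
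\]
Since $p$ is a Nash diffeomorphism of $\R$, the variety $W$ is nonsingular and the projection $\pi\colon W\to\R^N$ is a Nash diffeomorphism.

Choose an affine function $\psi$ on $V$, with rational coefficients, that takes the values $-1$ and $1$ on $J$. The regular function $\varphi=4\psi/(1+\psi^2)$ maps $V$ into $[-2,2]$ and takes both extreme values on $J$. Set
\[
\gamma_a(\sigma)=(\sigma,\delta,0,0,a,0,0),\qquad F(a,x)=\pi^{-1}\bigl(\gamma_a(\varphi(x))\bigr).
\]
Thus the members of $F$ run along parallel segments in $\R^N$, and each of them crosses the two hyperplanes $\sigma=\pm1$.

\subsection{Obstructions to approximation}

\begin{lemma}\label{necessary}
We have $\Lp(F)\subseteq B$ and $\Ls(F)\subseteq A$.
\end{lemma}

\begin{proof}
Let $f\colon X\to W$ be a piecewise-regular map close to $F_a$. By composing with $f$, we regard all the coordinates and polynomials above as functions on $J$. We may assume that $\rho>0$ and $|H|<1$ on $J$, and that $\sigma$ takes both a value below $-1$ and a value above $1$.

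Travel along $J$ from a point where $\sigma<-1$ to a point where $\sigma>1$. Let $x_-$ be the first point with $\sigma=-1$, and $x_+$ the last point with $\sigma=1$. One stratum contains all but finitely many points of $J$. Hence $x_\pm$ is an endpoint of an open subarc $J_\pm$ on which $f$ is regular and $r$ has no zero.

At $x_\pm$ the function $r$ vanishes, and so do $u$, all the $z_j$ and all the $v_j$. By Lemma~\ref{integer}(a), applied to $z_1=r$, the function $u$ is nonconstant on $J_\pm$. By Lemma~\ref{integer}(b), each quotient $z_j/u$ tends to an integer at $x_\pm$. These quotients are
\[
\frac1\varepsilon,\qquad\frac\mu\varepsilon,\qquad\frac{\mu\alpha_i}{\varepsilon},\qquad\frac{\lambda_i}{\varepsilon},\qquad H+\frac{rw}{\varepsilon}.
\]
The first one shows that $\varepsilon(x_\pm)\neq0$. Therefore the value of $(\mu,\mu\alpha,\lambda)/\varepsilon$ at $x_\pm$ is an integer vector $(\ell^\pm,b^\pm,n^\pm)$. The last quotient shows that
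\[
H(x_\pm)=2\,\varepsilon(x_\pm)^e\,G_\pm(\ell^\pm,b^\pm,n^\pm)
\]
is an integer. Since $|H|<1$, we conclude that $G_\pm(\ell^\pm,b^\pm,n^\pm)=0$.

By (ii), $(\ell^+,b^+)\in\Sigma_B$. Furthermore,
\[
(1/\ell^+,b^+/\ell^+)=(\eta(x_+),\alpha(x_+)),
\]
and this point tends to $(0,a)$ as $f$ tends to $F_a$. This proves the first inclusion.

If $f$ is stratified-regular, then its components on $J_+$ and on $J_-$ are the same elements of $K$. By the uniqueness in Lemma~\ref{integer}(b), the two integer vectors coincide. Hence $(\ell^+,b^+)\in\Sigma_A$ by (i), and the second inclusion follows from \eqref{sigma}.
\end{proof}

\subsection{Construction of approximating maps}

\begin{lemma}\label{sufficient}
We have $A\subseteq\Lr(F)$ and $B\subseteq\Lp(F)$.
\end{lemma}

\begin{proof}
The function
\[
P_0(\sigma)=\frac{\omega^{-1}(\delta(1-\sigma^2))}{1-\sigma^2}
\]
is real analytic and positive on $[-2,2]$. Let $P$ be a real polynomial close to $P_0$, and put $s(\sigma)=(1-\sigma^2)P(\sigma)$. Then $P\chi(s)$ is close to the constant $\delta$ on $[-2,2]$. Choose a bounded complex neighborhood $U$ of $[-2,2]$ such that $s(U)\subseteq\Delta$ and $P$ has no zero on the closure of $U$.

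Given an integer vector $(\ell,b,n)$ with $\ell>0$ and a large integer $M$, abbreviate $y_i(s(\sigma)/M)$ to $y_i$. Define a rational curve $\sigma\mapsto\xi^n(\sigma)$ in $\R^N$, with first coordinate $\sigma$, by
\[
\rho=\frac{P\,y_M}{M},\quad\mu=\frac{y_\ell}{y_M},\quad\eta=\frac1{y_\ell},\quad\alpha_i=\frac{y_{b_i}}{y_\ell},\quad\lambda_i=\frac{y_{n_i}}{y_M},\quad w=-\frac{\varepsilon H}{r}.
\]
The last formula makes sense because $\varepsilon$, $H$ and $r$ do not involve $w$. Along this curve we have $\varepsilon=1/y_M$ and $u=s/M$, and the functions \eqref{z} are
\[
u\,y_M,\qquad u\,y_\ell,\qquad u\,y_{b_i},\qquad u\,y_{n_i},\qquad0.
\]
By \eqref{sections}, the components $v_j$ of $\pi^{-1}\circ\xi^n$ are rational functions of $\sigma$. Hence $\pi^{-1}\circ\xi^n$ is regular on each interval on which $\xi^n$ has no pole.

Let $M\to\infty$, keeping $P,\ell,b,n$ fixed. By Lemma~\ref{limit} and \eqref{sections},
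\[
(\rho,\mu,\eta,\alpha,\lambda)\to(P\chi(s),0,1/\ell,b/\ell,0)
\]
uniformly on $U$. In particular, $\varepsilon H\to0$ uniformly on $U$. At $\sigma=\pm1$ we have $s=0$, so $H=2M^{-e}G_\pm(\ell,b,n)$ there. Since $w=-\varepsilon H/(\rho(1-\sigma^2))$, the maximum principle gives the following.
\begin{itemize}
\item If $G_-(\ell,b,n)=0$, then $w\to0$ uniformly near $[-2,3/4]$.
\item If $G_+(\ell,b,n)=0$, then $w\to0$ uniformly near $[1/4,2]$.
\end{itemize}
On the corresponding interval, $\xi^n$ thus converges to
\[
\xi^\infty(\sigma)=(\sigma,P\chi(s),0,1/\ell,b/\ell,0,0).
\]

Suppose that $a\in A$. By \eqref{sigma}, we can choose $P$ and $(\ell,b)\in\Sigma_A$ so that $\xi^\infty$ is as close to $\gamma_a$ as we wish. Take $n$ as in (i). For large $M$, the map $\pi^{-1}\circ\xi^n\circ\varphi$ is regular and close to $F_a$. Hence $a\in\Lr(F)$.

Suppose now that $a\in B$. Choose $P$ and $(\ell,b)\in\Sigma_B$ in the same way, and take $n^\pm$ as in (iii). For large $M$, the curve $\xi^{n^-}$ is close to $\xi^\infty$ on $[-2,3/4]$, and $\xi^{n^+}$ is close to $\xi^\infty$ on $[1/4,2]$. We join them by a third curve of the same kind, changing only the integer $n_1$. This integer affects only $\lambda_1$ and, through $\lambda_1$, the coordinate $w$. By \eqref{unif},
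\begin{equation}\label{lambda}
\lambda_1=\frac{Z(n_1\vartheta(\sigma))}{\kappa(u)\,r},\qquad\text{where }\vartheta(\sigma)=\theta(s(\sigma)/M).
\end{equation}
On $[1/4,3/4]$ the denominator is bounded away from $0$, uniformly for large $M$. The function $\vartheta$ is real analytic, nonconstant, and of size $O(1/M)$.

Pick an open subinterval of $[1/4,3/4]$ on which $\vartheta$ is strictly monotone, and in it a point $\sigma_1$ with $L\vartheta(\sigma_1)\in\Omega\Z$ for some positive integer $L$. For any integer $n_1^*\equiv n_1^-\pmod L$, we have
\[
n_1^*\vartheta(\sigma)\equiv n_1^-\vartheta(\sigma_1)+n_1^*\bigl(\vartheta(\sigma)-\vartheta(\sigma_1)\bigr)\pmod{\Omega\Z}.
\]
Choose $n_1^*$ of large absolute value and suitable sign. Then the right-hand side passes monotonically from $n_1^-\vartheta(\sigma_1)$ to $0$ as $\sigma$ runs over some interval $[\sigma_1,\sigma_2]\subseteq[1/4,3/4]$, possibly a single point. Let $n^*$ be $n^-$ with its first coordinate replaced by $n_1^*$. By \eqref{lambda}, the curve $\xi^{n^*}$ agrees with $\xi^{n^-}$ at $\sigma_1$ and with $\xi^{n^+}$ at $\sigma_2$. Between these points $\lambda_1=O(1/M)$, and hence $w$ also tends to $0$ as $M\to\infty$.

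The three curves, taken on $[-2,\sigma_1]$, $[\sigma_1,\sigma_2]$ and $[\sigma_2,2]$, form a continuous path $\xi$ close to $\gamma_a$. The map $\pi^{-1}\circ\xi\circ\varphi$ is close to $F_a$. It is piecewise-regular with respect to the partition of $V$ into the zero set of $(\varphi-\sigma_1)(\varphi-\sigma_2)$ and its complement. Hence $a\in\Lp(F)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Combine Lemmas~\ref{necessary} and~\ref{sufficient}. The only irrational coefficients in the construction come from $h$, and these are computable.
\end{proof}

\section{Approximation loci}\label{s5}

To pass from computable limit sets to arbitrary closed sets, we use the standard universal closed set. Distances in $\R^m$ are measured in the maximum norm.

\begin{lemma}\label{universal}
There is a computable limit set $\mathcal U\subseteq I\times I^m$ such that every closed subset of $I^m$ equals $\{a:(\tau,a)\in\mathcal U\}$ for some $\tau\in I$.
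\end{lemma}

\begin{proof}
Enumerate effectively the open balls $D_1,D_2,\dots$ in $\R^m$ with rational centers $o_i$ and rational radii $R_i$. Let $\mathcal U$ consist of the pairs $(\tau,a)\in I\times I^m$ such that $\tau=\sum_i\tau_i3^{-i}$ with $\tau_i\in\{0,2\}$, and $a\notin D_i$ whenever $\tau_i=2$. A closed set $A$ is obtained by taking $\tau_i=2$ exactly when $D_i\cap A=\varnothing$.

At stage $j$, list the finitely many pairs $(\tau,a)$ with $\tau=\sum_{i\leq j}\tau_i3^{-i}$, $\tau_i\in\{0,2\}$, and $a\in I^m\cap j^{-1}\Z^m$, for which
\[
\|a-o_i\|\geq R_i-1/j\quad\text{whenever }i\leq j\text{ and }\tau_i=2.
\]
Every point of $\mathcal U$ is within $1/j$ of a pair listed at stage $j$. Conversely, along a convergent subsequence of the whole list each digit $\tau_i$ is eventually constant, so the limit lies in $\mathcal U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
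A union of two computable limit sets is a computable limit set, as one sees by interleaving sequences. The same holds for the product of such a set with $I$: pair the $j$th term with each of $0,1/j,\dots,1$. Hence
\[
\widetilde A=\{(\tau,\tau',a)\in I^{m+2}:(\tau,a)\in\mathcal U\},\qquad
\widetilde B=\widetilde A\cup\{(\tau,\tau',a)\in I^{m+2}:(\tau',a)\in\mathcal U\}
\]
are computable limit sets. Let $W$ and $\widetilde F$ be given for them by Proposition~\ref{key}. For closed sets $A\subseteq B\subseteq I^m$, choose $\tau$ and $\tau'$ such that the corresponding slices of $\mathcal U$ are $A$ and $B$. The family $F(a,x)=\widetilde F(\tau,\tau',a,x)$ has the stated loci.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{effective}]
By Proposition~\ref{key}, (b) implies (a).

Assume (a). The definitions of $X$, $W$ and $F$ involve finitely many computable numbers. There is an algorithm that finds the sign of any polynomial in these numbers with rational coefficients. Indeed, vanishing amounts to membership in a fixed finitely generated ideal, and the sign of a nonzero value is found by approximation. By Tarski's elimination of quantifiers, every first-order sentence about $\R$ with these numbers as parameters can be decided.

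Let $\operatorname{dist}(a)$ be the uniform distance from $F_a$ to the set of regular maps $X\to W$. This is a continuous function on $I^m$ with zero set $A$. For rational $a$ and a positive integer $j$, the existence of a regular map within distance less than $1/j$ of $F_a$, given by polynomials of a prescribed degree, is a sentence of the above kind. Hence the pairs $(j,a)$ with $\operatorname{dist}(a)<1/j$ can be listed. For the same reason we can compute integers $N_j\geq j$ such that $F_a$ and $F_{a'}$ are at distance less than $1/j$ whenever $\|a-a'\|\leq1/N_j$.

Run an algorithm that lists, without repetition, the pairs $(j,a)$ with $a\in I^m\cap N_j^{-1}\Z^m$ and $\operatorname{dist}(a)<1/j$. At each step, output $a$ if a pair $(j,a)$ has just been listed, and $(2,\dots,2)$ otherwise. Each $j$ occurs only finitely often, so every subsequential limit in $I^m$ belongs to $A$. Conversely, for each point of $A$ and each $j$, some listed pair $(j,a)$ has $a$ within $1/N_j$ of that point. Thus (b) holds.
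\end{proof}

\begin{proof}[Proof of Theorem~\ref{undec}]
Write $T=\{n:\forall i\,\exists j\,R(n,i,j)\}$ with $R$ decidable. The set of pairs $(n,i)$ such that $\exists j\,R(n,i',j)$ holds for all $i'\leq i$ is listable. An integer $n$ occurs in infinitely many of these pairs exactly when $n\in T$. List the pairs without repetition. At each step output $1/n$ if a pair $(n,i)$ has just been listed, and $2$ otherwise. The resulting computable limit set $A\subseteq I$ contains $1/n$ if and only if $n\in T$. Apply Proposition~\ref{key} with $B=A$.
\end{proof}

\begin{remark}\label{compact}
By resolution of singularities, $W$ is a Zariski open subset of a compact nonsingular real algebraic variety $\overline W$. A map $X\to\overline W$ close to $F_a$ takes its values in $W$, so the three loci do not change when $W$ is replaced by $\overline W$. Also, in the first half of Lemma~\ref{sufficient} the convergence takes place on a complex neighborhood of $[-2,2]$, and $P$ may be chosen close to $P_0$ in the $\mathcal C^\infty$ topology. Hence, if $X$ is a nonsingular variety, the maps $F_a$ with $a\in A$ are even $\mathcal C^\infty$ limits of regular maps.
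\end{remark}

\end{document}
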